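# The triangle map: mixing at every rational jump

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the area-preserving parabolic map of Casati and Prosen. For every rational jump and every drift we prove that, apart from one explicit rotation, all correlations decay along all times, at a logarithmic rate for smooth observables. For a residual set of irrational jumps this gives decay on arbitrarily long time windows. We also prove that Poincaré recurrences cannot follow an exponential law for almost all parameters, including those of the original experiments.

PACS number: 05.45.-a

Quantum systems relax towards equilibrium although their motion is only linearly unstable. This raises the question of how much memory a classical system can lose without a positive Lyapunov exponent. Casati and Prosen addressed it with triangular billiards [1] and then with a simpler model, the triangle map [2]. For independent irrational parameters they found numerically that correlations decay as $t^{-3/2}$, that recurrence probabilities decay exponentially, and that the momentum diffuses normally.

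Later studies supported this picture [3,4], but the most recent one still lists mixing as a conjecture [4]. For the billiards, ergodicity and weak mixing have been announced whenever one angle is irrational [5], building on the work of Forni and Moll [6]. Weak mixing, however, allows correlations to return along a sparse set of times. Mixing has been proved for smooth time changes of nilflows [7] and for the Boca–Cobeli–Zaharescu map [8], both of which are different systems. We know of no proof that the correlation function measured in [2] tends to zero for any triangle map with irrational drift.

In this paper we give such a proof, with a rate, for every rational jump and every drift. We then treat irrational jumps and the recurrences. Two ideas are borrowed. The first is to exploit $T^nT=TT^n$ in a finite extension, as in Rudolph's lifting theorem for mixing [9]. That theorem does not apply here, because our base is not mixing. The second is an energy identity between Fourier modes, smoothed near the singularities, as in [5,6]. We apply a discrete identity of this kind to the propagator at one fixed time, instead of to an eigenfunction, and this is why no exceptional times appear.

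Let us halve the coordinates of [2], keeping its parameters. The map $T$ then acts on $\mathbb T^2=(\mathbb R/\mathbb Z)^2$ by
$$
y'=y+\alpha\,\theta(x)+c,\qquad x'=x+y',\qquad c=\tfrac12(\beta-\alpha), \tag{1}
$$
where $\theta$ is the indicator of $[0,\frac12)$. We write $z=(x,y)$, $e(t)=\exp(2\pi it)$ and $e_{m,k}(z)=e(mx+ky)$. If $\alpha=r/q$, then $e_{0,q}$ is an eigenfunction, as observed in [3]. Our main result is that its powers are the only obstruction to mixing.

**Theorem 1.** *There is an absolute constant $C$ such that, for $\alpha=r/q$ in lowest terms, every real $\beta$, all $f,g\in C^2(\mathbb T^2)$ and all $n\ge2$,*
$$
\Big|\langle f\circ T^n,g\rangle-\sum_{k\in q\mathbb Z}e(knc)\,\hat f(0,k)\,\overline{\hat g(0,k)}\Big|
\le \frac{C\,q^2}{(\ln n)^{1/16}}\,\|f\|_{C^2}\|g\|_{C^2}. \tag{2}
$$

By density, the left side tends to zero for all $f,g\in L^2$. In particular, for $q\ge2$ the autocorrelation of $\cos2\pi y$, the observable measured in [2], tends to zero. The discontinuity is responsible for this, since for $\alpha=0$ that autocorrelation does not decay.

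In the proof, $\lesssim$ hides absolute constants and $\varepsilon=1/\ln n$. We may assume that $n$ is large and $q^2\le\varepsilon^{-1/16}$, since otherwise (2) is trivial.

Our first step is to view $T$ through the continuous skew translation $S(x,y)=(x+y+c,y+c)$. Let $A(x,y)=(x+y,y)$ and $\Lambda=(q^{-1}\mathbb Z/\mathbb Z)^2$. For $d=(d_1,d_2)\in\Lambda$,
$$
T(z+d)=Sz+\pi_x(d),\qquad \pi_x(d)=A\big(d_1,\;d_2+\alpha\theta(x+d_1)\big), \tag{3}
$$
and $\pi_x$ permutes $\Lambda$. Let $\mathcal H$ be the space of functions on $\Lambda$ with zero mean, with the normalized scalar product. The operator $V(x)\varphi=\varphi\circ\pi_x^{-1}$ is unitary on $\mathcal H$. It is constant between consecutive points of the grid $\Gamma=(2q)^{-1}\mathbb Z$. Put
$$
x_j=x+jy+\tfrac12cj(j+1),\qquad V_n(z)=V(x_{n-1})\cdots V(x_0),
$$
so that $x_j$ is the first coordinate of $S^jz$. For matrices, $|\cdot|$ denotes the Hilbert–Schmidt norm, and $\|\cdot\|$ is the corresponding $L^2$ norm on the torus.

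If $(m,k)\in q\mathbb Z^2$, then $e_{m,k}\circ T^n=e_{m,k}\circ S^n$. This is a multiple of $e_{m,k+nm}$, and it equals $e(knc)e_{0,k}$ when $m=0$.

Otherwise $e_{m,k}$ restricts to a unit vector of $\mathcal H$. Replace $z$ by $z+d$ in the correlation integral and average over $d$. By (3), the correlation with $e_{m',k'}$ vanishes if $(m',k')\in q\mathbb Z^2$, and in all other cases
$$
|\langle e_{m,k}\circ T^n,e_{m',k'}\rangle|\le|\hat V_n(m-m',\,k+nm-k')|. \tag{4}
$$

We shall prove, for $q\ge2$, that
$$
|\hat V_n(a,k_0)|\lesssim q^2\varepsilon^{1/16}\qquad\text{for }|a|\le\tfrac12n^{1/16}\text{ and all }k_0\in\mathbb Z. \tag{5}
$$
This implies (2). Indeed, $\sum(1+|m|+|k|)^{1/2}|\hat f(m,k)|\lesssim\|f\|_{C^2}$, and likewise for $g$. Discarding all modes with $|m|+|k|>\frac14n^{1/16}$ therefore costs $O(n^{-1/32})\|f\|_{C^2}\|g\|_{C^2}$. Among the remaining modes of $f$, those in $q\mathbb Z^2$ with $m\ne0$ are carried out of the retained range. Those in $q\mathbb Z^2$ with $m=0$ give the sum in (2), and the rest are covered by (4) and (5).

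To prove (5), fix $k_0$ and set $u(z)=(q^2-1)^{-1/2}e(-k_0y)V_n(z)$, so that $|u|=1$ everywhere. The two factorizations of $V_{n+1}$ give $V_n(Sz)V(x)=V(x_n)V_n(z)$, that is,
$$
u\circ S=Gu,\qquad G(z)X=e(-k_0c)\,V(x_n)\,X\,V(x)^{-1}. \tag{6}
$$
The operator $G(z)$ is unitary on matrices. It jumps only where $x$ or $x_n$ lies in $\Gamma$, and it has period $1/n$ in $y$. Hence it commutes with every Fourier multiplier that depends only on $k$ modulo $n$, since such a multiplier is a combination of the translations $y\mapsto y+j/n$.

We represent residues $l$ modulo $n$ in $(-n/2,n/2]$ and define
$$
\nu(m,l)=\sum_{k\equiv l\ (\mathrm{mod}\ n)}|\hat u(m,k)|^2,\qquad \sum_{m,l}\nu(m,l)=1.
$$
By (6), the corresponding masses of $Gu$ are $\nu(m,l-m)$. One may think of $l$ as a position and of $m$ as a velocity. We will show that little mass flows through $l=0$.

We first choose a scale that carries little mass. Put $\varrho=\max(|m|,|l|^{1/2})$ and $w_N=\min(\varrho/N,N/\varrho)$, with $w_N=0$ at the origin. The sum of $w_N^2$ over all powers of two $N$ is bounded uniformly in $(m,l)$. So there is such an $N$ with
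$$
n^{1/16}\le N\le n^{1/8},\qquad \sum_{m,l}w_N^2\,\nu\lesssim\varepsilon. \tag{7}
$$
At this scale we use the multipliers
$$
p(m)=m\Big(\frac{\sin(\pi m/N)}{\pi m/N}\Big)^4,\qquad
\chi(t)=\Big|\frac1H\sum_{j=0}^{H-1}e(jt/n)\Big|^2,\qquad H=\lfloor n/N^2\rfloor .
$$
The operator $B$ with multiplier $p(m)$ is a horizontal convolution. Its kernel is supported in $[-2/N,2/N]$ and has $L^1$ norm $O(N)$. The multiplier $\chi(l)$ is an average of vertical translations by $b\in n^{-1}\mathbb Z$ with $|b|\le N^{-2}$. The standard bounds for the Fejér kernel give
$$
|p(m)|\lesssim\min\Big(|m|,\frac{N^4}{|m|^3}\Big),\qquad
\chi(t)+N^2|\chi'(t)|\lesssim\min\Big(1,\frac{N^4}{\operatorname{dist}(t,n\mathbb Z)^2}\Big).
$$
It follows that, for $-N\le j<N$,
$$
|p(m)|\,\chi(l)\lesssim Nw_N,\qquad
|p(m)|\,\big|\chi(l+(j+1)m)-\chi(l+jm)\big|\lesssim w_N^2. \tag{8}
$$
The first bound is immediate. For the second, the mean value theorem gives $O(\min(m^2/N^2,N^2/m^2))$, which is $O(\varrho^2/N^2)$. If $|l|\le2N|m|$, then $\varrho\lesssim\max(|m|,N)$, so it is also $O(N^2/\varrho^2)$. If $|l|>2N|m|$, the argument of $\chi'$ stays at distance at least $|l|/2$ from $n\mathbb Z$. This gains a factor $\min(1,N^4/l^2)$ and gives $O(N^2/\varrho^2)$ again.

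We now come to the energy identity. Let $s(l)$ be the sign of the representative $l$, with $s(0)=0$, and let $\Phi=p(m)s(l)\chi(l)$. Then
$$
\begin{aligned}
I:={}&\langle\Phi Gu,Gu\rangle-\langle\Phi u,u\rangle\\
={}&\sum p(m)\,[s(l+m)-s(l)]\,\chi(l)\,\nu(m,l)\\
&+\sum p(m)\,s(l+m)\,[\chi(l+m)-\chi(l)]\,\nu(m,l).
\end{aligned}
$$
The second sum is $O(\varepsilon)$ by (7) and (8). In the first sum every term is nonnegative unless $l+m$ leaves $(-n/2,n/2]$. That requires $|m|\ge n/4$ or $|l|\ge n/4$, so such terms contribute $O(N^5/n^2)=O(\varepsilon)$ in total.

For $0<|m|\le N/2$, the terms $l=0$ and $l=-m$ have coefficients bounded below by a positive constant. Therefore
$$
F:=\sum_{0<|m|\le N/2}\big[\nu(m,0)+\nu(m,-m)\big]\lesssim|I|+\varepsilon. \tag{9}
$$

The quantity $I$ comes entirely from the discontinuities. Let $Y$ and $Y'$ be the sets where $x$ or $x_n$ lies within $2/N$ and $3/N$ of $\Gamma$, respectively. Both have area $O(q/N)$ and period $1/n$ in $y$. Since $s$ and $\chi$ commute with $G$,
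$$
I=\langle s\,(BG-GB)\chi u,\;Gu\rangle .
$$
The function $(BG-GB)\chi u$ vanishes outside $Y$, and $s$ is a contraction commuting with the indicator of $Y$. With $W=N^{-1}B\chi$ we obtain
$$
|I|\lesssim N\,(q/N)^{1/2}\Big(\|Wu\|_{L^2(Y)}+\|W(u\circ S)\|_{L^2(Y)}\Big). \tag{10}
$$

To estimate these norms on the thin set $Y$, we spread them over the torus with the dynamics. Write $Wu(z)=\int u(z+(a,b))\,d\mu(a,b)$. The complex measure $\mu$ has total variation $O(1)$ and is carried by $|a|\le2/N$, $|b|\le N^{-2}$, $nb\in\mathbb Z$. Define
$$
W_ju(z)=\int u\big(z+(a+jb,b)\big)\,d\mu(a,b),\qquad E=\max_{|j|\le N}|W_ju|.
$$
Then $W(u\circ S)=(W_1u)\circ S$, and $W_j$ has multiplier $N^{-1}p(m)\chi(l+jm)$. By (7) and (8), and since $w_N\le1$,
$$
\|E\|\le\|W_0u\|+\sum_{j=-N}^{N-1}\|(W_{j+1}-W_j)u\|\lesssim\varepsilon^{1/2}. \tag{11}
$$
For $|j|\le N$, the translation by $(a+jb,b)$ moves both $x$ and $x_n$ by at most $3/N$ modulo one. Hence (6) gives
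$$
W_{j+1}u(Sz)=G(z)\,W_ju(z)\qquad(z\notin Y',\ |j|\le N). \tag{12}
$$

Take $J=\lceil N\varepsilon^{1/2}/q\rceil\le N$, and let $Y^\circ$ be the set of $z\in Y$ with $S^iz\notin Y'$ for $1\le|i|\le J$. For $z\in Y^\circ$ and $1\le i\le J$, iteration of (12) gives
$$
|Wu(z)|\le E(S^{-i}z),\qquad |W_1u(Sz)|\le E(S^iz).
$$
The sets $S^iY^\circ$, $1\le i\le J$, are disjoint, and so are the sets $S^{-i}Y^\circ$. By (11), the squares of both functions therefore have integral $O(\varepsilon/J)$ over $Y^\circ$.

On $Y\setminus Y^\circ$ both functions are $O(1)$. For $i\ne j$ the pair $(x_i,x_j)$ is uniformly distributed on the torus. Since $J<n$, the indices $0,n$ differ from $i,n+i$ whenever $1\le|i|\le J$. It follows that $Y\setminus Y^\circ$ has area $O(Jq^2/N^2)$.

The squared norms in (10) are thus $O(\varepsilon/J+Jq^2/N^2)=O(q\varepsilon^{1/2}/N)$. With (9), we conclude that
$$
F\lesssim q\,\varepsilon^{1/4}. \tag{13}
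$$

There remains the mass $\nu(0,0)$, which has no velocity. Here we use the specific form of the jumps. Let $v$ be the average of $u$ over the translations $y\mapsto y+j/n$, and let $Z(y)=\int v\,dx$. Then $\nu(0,0)=\|Z\|^2$ and $|Z|\le1$. By (6), the mean of $Gv$ over $x$ is $Z(y+c)$. The horizontal modes of $v$ and $Gv$ have masses $\nu(m,0)$ and $\nu(m,-m)$, respectively.

Let $Q$ be the centred horizontal average over an interval of length $N^{-1/2}$. Its multiplier is $O(N^{-1/2})$ for $|m|>N/2$, so
$$
\|Qv-Z\|^2+\|QGv-Z(\cdot+c)\|^2\lesssim F+N^{-1}.
$$
Moreover, $QGv=GQv$ outside a set of area $O(qN^{-1/2})$. Hence
$$
D(x,y):=G(x,y)Z(y)-Z(y+c)\qquad\text{satisfies}\qquad\|D\|^2\lesssim q\,\varepsilon^{1/4}. \tag{14}
$$

Write $V(x)=UK(x)$, where $U\varphi=\varphi\circ A^{-1}$ and $K(x)$ shifts each column $\{d_1=\text{const}\}$ of $\Lambda$ by $\alpha\theta(x+d_1)$. The operators $K(x)$ commute with one another. For $\xi\in q^{-1}\mathbb Z/\mathbb Z$, the jump $\sigma_\xi=K(\xi+)K(\xi-)^{-1}$ preserves every column. It acts on the column $d_1=-\xi$ as a cycle of length $q$, because $r$ and $q$ are coprime.

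Let $\Pi$ be the projection of $\mathcal H$ that averages over each column. The eigenvalues of a $q$-cycle other than $1$ lie at distance at least $4/q$ from $1$. Applying this to the rows of a matrix $X$ gives
$$
|X(1-\Pi)|^2\lesssim q^2\sum_\xi|X(\sigma_\xi^{-1}-1)|^2. \tag{15}
$$

Set $\eta=q\varepsilon^{1/8}$, which is at most $1/(4q)$ by our assumption on $q$. Outside a set of $y$ of measure $O(q\eta)$, the difference $x_n-x$ is at distance at least $\eta$ from $\Gamma$. For such $y$, the factor $V(x_n)$ is constant on each of the disjoint intervals $|x-\xi|<\eta$. Thus $D$ is constant on each half of such an interval, and its two values differ by a matrix of norm $|Z(y)(\sigma_\xi^{-1}-1)|$. Consequently
$$
\eta\sum_\xi|Z(y)(\sigma_\xi^{-1}-1)|^2\le2\int|D(x,y)|^2dx .
$$
Together with (14) and (15), this yields
$$
\|Z(1-\Pi)\|^2\lesssim q^2\|D\|^2/\eta+q\eta\lesssim q^2\varepsilon^{1/8}. \tag{16}
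$$

The shear controls the remaining part $Z\Pi$. If $\varphi$ has zero mean and depends only on $d_1$, then $\varphi(d_1+d_2)$ has zero mean on every column. Hence $\Pi U^{-1}\Pi=0$. Since also $\Pi K(x)^{-1}=\Pi$, we have $\Pi V(x)^{-1}(1-\Pi)=\Pi V(x)^{-1}$. Therefore
$$
\begin{aligned}
|Z(y)\Pi|&=|Z(y)\Pi V(x)^{-1}(1-\Pi)|\\
&\le|D(x,y)|+|Z(y+c)(1-\Pi)|+|Z(y)(1-\Pi)|.
\end{aligned}
$$
By (14) and (16), $\nu(0,0)\lesssim q^2\varepsilon^{1/8}$. By (13), the same bound holds for $\nu(a,0)$ with $0<|a|\le N/2$. Since $|\hat V_n(a,k_0)|\le q\,\nu(a,0)^{1/2}$, this proves (5) and Theorem 1. ∎

We now turn to irrational jumps. Let $\alpha$ be any real number, let $\delta=|\alpha-r/q|$ with $r/q$ in lowest terms, and compare the two maps at the same $\beta$. As long as two orbits with the same initial point receive the same values of $\theta$, their distance after $j$ steps is $O(\delta j^2)$. A first disagreement at step $j$ therefore has probability $O(\delta j^2)$, and the correlations at time $n$ differ by $O(\delta n^3)\|f\|_{C^2}\|g\|_{C^2}$. The terms with $k\ne0$ in (2) sum to $O(q^{-4})\|f\|_{C^2}\|g\|_{C^2}$. This proves the following.

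**Corollary.** *For all real $\alpha,\beta$ and every $n$ with $\exp(q^{48})\le n\le\delta^{-1/4}$,*
$$
\Big|\langle f\circ T^n,g\rangle-\int f\int\bar g\Big|\lesssim q^{-1}\|f\|_{C^2}\|g\|_{C^2}. \tag{17}
$$

Let $\psi(N)\ge N$ be any function, however fast it grows, and put $N_q=\lceil\exp(q^{48})\rceil$. The irrational $\alpha$ with $|\alpha-r/q|<\psi(N_q)^{-4}$ for infinitely many reduced fractions form a dense $G_\delta$ set. For each such $\alpha$ and every $\beta$, all centred $L^2$ correlations tend to zero along the union of the corresponding full intervals $[N_q,\psi(N_q)]$.

Our last result concerns recurrences. Let $\mathcal A$ be a rectangle with rational corners and sides parallel to the axes, as in [2]. Let $P(t)$ be the probability that a point of $\mathcal A$ does not return to $\mathcal A$ within $t$ steps. Casati and Prosen observed $P(t)\propto\exp(-\lambda t)$, and left open how this could coexist with a power law for correlations. The exponential law cannot persist.

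**Theorem 2.** *Suppose that, for some $\gamma,\tau>0$ and every nonzero integer vector $(k_0,k_1,k_2)$,*
$$
|k_0+k_1\alpha+k_2\beta|\ge\gamma\,(\max|k_i|)^{-\tau}. \tag{18}
$$
*Then there is $c_0>0$ such that, for each $t\ge1$, either $P(t)=0$ or $P(t)\ge c_0t^{-6\tau-4}$.*

Here constants may depend on $\alpha,\beta,\gamma,\tau$ and $\mathcal A$. Represent the torus by the unit square. For the first $t$ iterates, fix the values of $\theta$, the integers subtracted in the reductions modulo one, and the position relative to the four lines bounding $\mathcal A$. This cuts the square into finitely many convex polygons. Up to a null set, the event defining $P(t)$ is a union of some of them.

By (1), each side lies on a line $x+jy=\ell$ with $0\le j\le t$, or on a line $y=\ell$. Here $d_0\ell$ is an integer combination of $1,\alpha,\beta$ with coefficients $O(t^2)$, for a fixed integer $d_0$. Evaluate the equation of a side at a vertex not on its line. By Cramer's rule the value is a nonzero integer combination of $1,\alpha,\beta$ with coefficients $O(t^3)$, divided by an integer of size $O(t)$. By (18), the distance from the vertex to the line is at least a constant times $t^{-3\tau-2}$.

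The least width of a convex polygon is such a distance, and its area is at least half the square of that width. This proves Theorem 2. ∎

Condition (18) holds for almost every pair $(\alpha,\beta)$, with any $\tau>2$. It also holds for the values used in [2], namely $\alpha,\beta=\frac14(\sqrt5-1)\mp\frac1{2\mathrm e}$. To see this, put $k_*=\max|k_i|$ and write
$$
4\mathrm e\,(k_0+k_1\alpha+k_2\beta)=(a+b\sqrt5)\,\mathrm e+h,
$$
with integers $a,b,h$ of size $O(k_*)$, not all zero. Multiplying by $(a-b\sqrt5)\mathrm e+h$, which is $O(k_*)$, gives the value at $\mathrm e$ of the nonzero integer polynomial $R(X)=(a^2-5b^2)X^2+2ahX+h^2$.

By the theorem of Popken and Mahler [10], for each $\kappa>2$ every nonzero integer polynomial of degree at most two and height at most $M$ satisfies $|R(\mathrm e)|\ge c_\kappa M^{-\kappa}$. Taking $\kappa=5/2$ gives (18) with $\tau=6$. For the parameters and sets of [2], therefore, either the return times are essentially bounded or $P(t)\ge c_0t^{-40}$ for all $t\ge1$. The observed exponential regime is a transient.

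To summarize, the discontinuity of the triangle map destroys correlations at all large times, without exponential instability, for every rational jump and every drift. Only the rotation of $qy$ survives. This falls short of the full picture proposed in [2] in three respects: for irrational $\alpha$ we obtain decay only on the windows (17), our logarithmic rate is far from the observed $t^{-3/2}$, and we prove nothing about Gaussian diffusion. The proof uses rationality to confine the difference between $T^n$ and $S^n$ to a finite set. Removing this restriction is the main obstacle to proving mixing at the original parameters.

---

[1] G. Casati and T. Prosen, Phys. Rev. Lett. **83**, 4729 (1999).

[2] G. Casati and T. Prosen, Phys. Rev. Lett. **85**, 4261 (2000); arXiv:nlin/0009030.

[3] M. Horvat, M. Degli Esposti, S. Isola, T. Prosen and L. Bunimovich, Physica D **238**, 395 (2009); arXiv:0802.4211. The parameters in [3,4] are half of those in [2].

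[4] M. Degli Esposti, *Random-walk scaling without Bernoulli statistics: transport, persistence and resonances in the triangle map*, arXiv:2610.34179.

[5] OpenAI, *Ergodicity of triangular billiards with an irrational angle* and *Weak mixing of triangular billiards with an irrational angle*, preprints (2026), github.com/openai/math.

[6] G. Forni and N. Moll, *Cohomological equation for geodesic flows on flat surfaces*, arXiv:2510.18128.

[7] A. Avila, G. Forni and C. Ulcigrai, *Mixing for time-changes of Heisenberg nilflows*, arXiv:1003.4636.

[8] A. Artiles, A. Best and M. Bordignon, *Mixing of the BCZ map*, arXiv:2610.07347.

[9] D. J. Rudolph, Ergodic Theory Dynam. Systems **5**, 445 (1985).

[10] J. Popken, Math. Z. **29**, 525 (1929); K. Mahler, J. Reine Angew. Math. **166**, 118 (1932).
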